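\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\KB}{\overline{\mathbb{K}}}
\newcommand{\Aff}{\mathbb{A}}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}

\title{Arithmetic rank of determinantal ideals with dependent entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $t$-minors of a generic $m\times n$ matrix generate an ideal of arithmetic rank $mn-t^2+1$. Lyubeznik, Singh, and Walther asked whether fewer equations suffice when the entries are dependent. We prove that $c$ independent relations of bounded degree save $c$ equations once the matrix is large enough, and that this is sharp. For matrices of linear forms we answer the question positively whenever $\max\{m,n\}\geq 2t$, and for $t=2$ in every size beyond $2\times 2$. This settles a question of Bolognini, Caminata, Macchia, and Mostafazadehfard.
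\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be an $m\times n$ matrix over a commutative ring $A$, let $2\leq t\leq m\leq n$, and let $I_t(M)$ be the ideal of $t$-minors of $M$. It is a classical problem to find the arithmetic rank of $I_t(M)$, that is, the least number of equations which define its zero set. Bruns~\cite{b} showed that $mn-t^2+1$ equations always suffice, and Bruns and Schw\"anzl~\cite{bs} showed that a matrix of indeterminates requires that many. Suppose now that $n>t$ and that $A$ is Noetherian of dimension less than $mn$. Lyubeznik, Singh, and Walther~\cite{lsw}, extending a result of~\cite{hkm} on $2\times 3$ matrices, proved that the local cohomology of $A$ with support in $I_t(M)$ vanishes in degree $mn-t^2+1$. They asked whether $mn-t^2$ equations then suffice, when $A$ is a polynomial ring over a field \cite[Question~8.1]{lsw}. The case of $2\times n$ matrices of linear forms was singled out by Bolognini, Caminata, Macchia, and Mostafazadehfard \cite[Question~1]{bcmm}. Positive answers were obtained for $2\times 3$ matrices of linear forms~\cite{v}, \cite{ba2}, \cite{bcmm}, for rational normal scrolls~\cite{bv}, and for further families of matrices with two rows, described by their Kronecker--Weierstrass normal form~\cite{bcmm}.

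We treat minors of any size and matrices with any number of rows, over an arbitrary algebra over a field. Assume that the entries of $M$ satisfy $c$ independent polynomial relations of degree at most $\delta$, and that the field is algebraically closed if $\delta>1$. We prove that
\[
\ara I_t(M)\leq mn-c-t^2+1
\]
as soon as $n$ exceeds an explicit bound in $t$, $c$, and $\delta$. Equality holds for the universal such matrix, if the relations have no constant term (Theorem~\ref{main}). In particular, in this range a matrix of linear forms whose entries span a space of dimension $d$ gives an ideal of arithmetic rank exactly $d-t^2+1$. For one linear relation the bound is $n\geq 2t$, and for $t=2$ we also handle the two remaining sizes. This answers the question of~\cite{bcmm} completely. We do not settle the question of~\cite{lsw} in full. It remains open in general for relations whose degree is large compared to $n$, and for linear relations of large rank when $t\geq 3$ and $n<2t$.

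The equations that we use are sums of minors as in~\cite{b}. We discard $c$ of them, and evaluate the others on a new matrix, obtained by adding multiples of the discarded equations to the entries of $M$. The closest earlier device is due to Barile~\cite{ba2}, see also \cite[Section~2]{bcmm}. She uses a syzygy to absorb one generator of an ideal into the others. Since we perturb the matrix, no syzygy has to be found. The lower bound follows the cohomological method of~\cite{bs}.

\section{Notation and preliminaries}\label{prelim}

Throughout the paper $\KK$ is a field, $\KB$ is its algebraic closure, and $2\leq t\leq m\leq n$. Let $x=(x_{ij})$ be an $m\times n$ matrix of indeterminates and let $S=\KK[x_{ij}]$. We denote by $V$ the affine space of $m\times n$ matrices over $\KB$, and by
\[
X=\{P\in V\mid \rank P<t\}
\]
the zero set of $I_t(x)$. Zero sets are always taken in $V$.

\begin{definition}
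The \emph{arithmetic rank} $\ara I$ of an ideal $I$ in a commutative ring is the least $r$ for which there exist ring elements $h_1,\dots,h_r$ with $\sqrt{I}=\sqrt{(h_1,\dots,h_r)}$.
\end{definition}

We do not require the $h_i$ to be homogeneous when $I$ is.

\begin{theorem}[Bruns~\cite{b}; Bruns, Schw\"anzl~\cite{bs}]
One has $\ara I_t(x)=mn-t^2+1$.
\end{theorem}

\begin{definition}
Let $M$ be an $m\times n$ matrix over a commutative $\KK$-algebra. A \emph{relation} of $M$ is a polynomial $g\in S$ such that $g(M)=0$. We call $g_1,\dots,g_c\in S$ \emph{independent} if they generate a proper ideal of height $c$. The \emph{rank} of a linear form $\sum b_{ij}x_{ij}$ is the rank of the matrix $(b_{ij})$.
\end{definition}

Invertible row and column operations over $\KK$ preserve $I_t(M)$, as well as the degrees and the independence of relations. They act transitively on the linear forms of a given rank.

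\begin{remark}\label{transfer}
Let $Y$ be the zero set of relations $g_1,\dots,g_c$ of $M$. If $X\cap Y$ is the set of common zeros in $Y$ of $h_1,\dots,h_r\in S$, then $\ara I_t(M)\leq r$. Indeed, by the Nullstellensatz $(h_1,\dots,h_r)$ and $I_t(x)$ have the same radical in $S/(g_1,\dots,g_c)$, and this persists under the specialization $x\mapsto M$.
\end{remark}

For the lower bound we need \'etale cohomology, for which we refer to~\cite{m}. Fix a prime $\ell$ different from the characteristic of $\KK$. For a variety $Z$ over $\KB$, not necessarily irreducible, let $H^i_c(Z)$ denote cohomology with compact support and coefficients in $\mathbb{Z}/\ell\mathbb{Z}$.

\begin{proposition}[\cite{m}, \cite{bs}]\label{etale}
The following hold.
\begin{enumerate}
\item If $Z'\subseteq Z$ is closed, then there are exact sequences
\[
H^i_c(Z)\longrightarrow H^i_c(Z')\longrightarrow H^{i+1}_c(Z\setminus Z').
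\]
\item If $Z\subseteq V$ is the zero set of $k$ polynomials, then $H^i_c(V\setminus Z)=0$ for $i\leq mn-k$.
\item $H^i_c(\GL_s\times\Aff^e)=0$ for $i<s^2+2e$, and $H^{s^2}_c(\GL_s)\neq 0$.
\end{enumerate}
\end{proposition}

Part (2) is Poincar\'e dual to the vanishing of ordinary cohomology in degrees at least $mn+k$, which holds for a union of $k$ affine open subsets of $V$. Part (3) is dual to the fact that the top nonzero cohomology group of $\GL_s$ has degree $s^2$.

\section{Equations for determinantal ideals with dependent entries}\label{equations}

In this section we construct equations for $X\cap Y$ inside the zero set $Y$ of the given relations, and we show that their number is optimal. We first describe the equations of Bruns in the form in which we need them.

\begin{definition}
Let $I=\{i_1>\dots>i_s\}$ be a set of row indices and $J=\{j_1>\dots>j_s\}$ a set of column indices. The \emph{weight} of the minor $[I|J]$ of $x$ is
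\[
w(I,J)=\sum_{k=1}^s(i_k+j_k-1).
\]
For $t^2\leq w\leq mn$, let $f_w\in S$ be the sum of all minors of size at least $t$ and weight $w$.
\end{definition}

We can write $w(I,J)=s^2+e(I,J)$, where
\begin{equation}\label{excess}
e(I,J)=\sum_{k=1}^s\big(i_k-(s+1-k)\big)+\sum_{k=1}^s\big(j_k-(s+1-k)\big)
\end{equation}
is a sum of nonnegative integers. Moreover $i_k\leq m+1-k$ and $j_k\leq n+1-k$, so that $w(I,J)\leq mn-(m-s)(n-s)$. Hence every minor of size at least $t$ occurs in one of the $f_w$.

For $0\neq P\in V$, let $I(P)$ be the set of indices $i$ such that row $i$ of $P$ is not in the span of rows $i+1,\dots,m$. Define $J(P)$ in the same way for the columns. Both sets have $\rank P$ elements. We call $[I(P)|J(P)]$ the \emph{leading minor} of $P$ and denote its weight by $w(P)$.

\begin{lemma}\label{leading}
The leading minor of $P$ does not vanish at $P$, and every other minor of weight at least $w(P)$ does. In particular, if $P\notin X$, then $f_{w(P)}(P)\neq 0$ and $f_w(P)=0$ for $w>w(P)$. Thus $X$ is the zero set of $f_{t^2},\dots,f_{mn}$.
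\end{lemma}

\begin{proof}
The rows indexed by $I(P)=\{i_1>\dots>i_s\}$ are a basis of the row space, and the columns indexed by $J(P)=\{j_1>\dots>j_s\}$ are a basis of the column space. So they meet in an invertible submatrix. Suppose that the minor with rows $i'_1>\dots>i'_r$ and columns $j'_1>\dots>j'_r$ does not vanish at $P$. Then $r\leq s$. For $k\leq r$, the rows of index at least $i'_k$ span a space of dimension at least $k$. Hence $I(P)$ has at least $k$ elements which are not smaller than $i'_k$, that is, $i_k\geq i'_k$. Similarly $j_k\geq j'_k$. All summands in the definition of the weight are positive. Therefore the minor has weight less than $w(P)$, unless it is the leading one.
\end{proof}

From now on we fix an integer $c\geq 1$ and set
\[
q=t+c-1,\qquad p=\min\{m,q\}.
\]
We assume that $q\leq n$. The \emph{corner} is the set of positions $(i,j)$ with $i\leq p$ and $j\leq q$. We denote by $W\subseteq V$ the space of matrices which vanish outside the corner.

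\begin{lemma}\label{corner}
\begin{enumerate}
\item For $w<t^2+c$, the polynomial $f_w$ involves only variables in the corner.
\item If $f_w(P)=0$ for all $w\geq t^2+c$, then $P\in X\cup W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $[I|J]$ have size $s\geq t$ and weight at most $t^2+c-1$. By~\eqref{excess},
\[
\max\{i_1,j_1\}\leq s+e(I,J)\leq s-(s^2-t^2)+c-1\leq q.
\]
This proves (1). If $P\notin X$ is as in (2), then $w(P)<t^2+c$ by Lemma~\ref{leading}, so the leading minor of $P$ lies in the corner. The largest elements of $I(P)$ and $J(P)$ are the indices of the last nonzero row and column of $P$. Hence $P\in W$.
\end{proof}

The next notion singles out the directions in which we are going to perturb the matrix.

\begin{definition}\label{transversal}
Let $Y\subseteq V$ be closed. A \emph{transversal} for $Y$ is a sequence $T_1,\dots,T_c$ of $m\times n$ matrices over $\KK$, linearly independent modulo $W$, such that
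\[
F=\Big\{y\in\KB^{\,c}\ \Big|\ \Big(W+\sum_{i=1}^c y_iT_i\Big)\cap Y\neq\emptyset\Big\}
\]
is a finite subset of $\KK^c$.
\end{definition}

\begin{theorem}\label{shift}
If $Y$ has a transversal, then $X\cap Y$ is the set of common zeros in $Y$ of $mn-c-t^2+1$ polynomials in $S$.
\end{theorem}

\begin{proof}
Subtracting elements of $W$ from the $T_i$ does not change $F$. So we may assume that the $T_i$ vanish in the corner. Choose linear forms $\lambda=(\lambda_1,\dots,\lambda_c)$ in $S$ which vanish on $W$ and satisfy $\lambda(\sum y_iT_i)=y$ for all $y$. Choose a polynomial $\psi$ over $\KK$ in $c$ variables, which vanishes on $F\setminus\{0\}$ and has $\psi(0)=1$. Define $\Phi\colon V\to V$ by
\begin{equation}\label{phi}
\Phi(P)=P-\psi(\lambda(P))\sum_{i=1}^c f_{t^2+i-1}(P)\,T_i.
\end{equation}
We show that the polynomials
\[
h_w=f_w\circ\Phi,\qquad t^2+c\leq w\leq mn,
\]
have the required property.

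If $P\in X$, then all the $f_w$ vanish at $P$. Hence $\Phi(P)=P$, and all the $h_w$ vanish at $P$.

Conversely, let $P\in Y$ be a common zero of the $h_w$. By Lemma~\ref{corner}(2) we have $\Phi(P)\in X\cup W$. We claim that
\[
a=\big(f_{t^2}(P),\dots,f_{t^2+c-1}(P)\big)
\]
is zero. The matrices $P$ and $\Phi(P)$ agree in the corner, so $a_i=f_{t^2+i-1}(\Phi(P))$ by Lemma~\ref{corner}(1). This proves the claim if $\Phi(P)\in X$. Assume that $\Phi(P)\in W$, and let $y=\psi(\lambda(P))\,a$. Then $P=\Phi(P)+\sum y_iT_i$, so $y\in F$ and $\lambda(P)=y$. Therefore
\[
y=\psi(y)\,a.
\]
If $y$ were nonzero, the right hand side would vanish by the choice of $\psi$. Hence $y=0$, and $a=\psi(0)\,a=0$.

Since $a=0$, we have $\Phi(P)=P$. It follows that $f_w(P)=h_w(P)=0$ also for $w\geq t^2+c$, and $P\in X$ by Lemma~\ref{leading}.
\end{proof}

\begin{example}
Let $t=m=2$, $n=4$, and $c=1$. Write $[ij]$ for the minor on columns $i$ and $j$. The polynomials $f_4,\dots,f_8$ are
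\[
[12],\quad [13],\quad [14]+[23],\quad [24],\quad [34].
\]
Let $Y$ be any hyperplane of the form $x_{13}=\alpha x_{23}+\beta x_{14}+\gamma x_{24}$. The matrix whose only nonzero entry is a $1$ in position $(1,3)$ is a transversal, with $F=\{0\}$. We may take $\psi=1$, so that $\Phi$ replaces $x_{13}$ by $x_{13}-[12]$. The matrices of rank at most one in $Y$ are the common zeros of
\[
[13]+x_{21}[12],\quad [14]+[23]+x_{22}[12],\quad [24],\quad [34]-x_{24}[12].
\]
\end{example}

Two more lemmas are needed for the main theorem. The first one produces transversals. In the nonlinear case we choose one column at a time, as in Brauer's construction of linear subspaces on the zero set of a system of forms~\cite{br}.

\begin{lemma}\label{exists}
Let $g_1,\dots,g_c\in S$ be independent polynomials of degree at most $\delta$, with zero set $Y$. Assume that one of the following holds:
\begin{itemize}
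\item[(a)] $\delta=1$ and $n\geq q+cp$;
\item[(b)] $\KK$ is algebraically closed and $n\geq q+c\binom{pq+c+\delta}{\delta}$.
\end{itemize}
Then, after invertible column operations over $\KK$, the set $Y$ has a transversal and every $g_i$ is constant on $W$.
\end{lemma}

\begin{proof}
For $v\in\KK^n$, let $E_a(v)$ be the matrix whose row $a$ is $v$ and whose other rows are zero. If $v_1,\dots,v_q\in\KK^n$ are linearly independent, then column operations transform the span $W'$ of the matrices $E_a(v_b)$, with $a\leq p$ and $b\leq q$, into $W$. So it suffices to prove the statement with such a $W'$ in place of $W$.

Assume (a). The linear parts $l_1,\dots,l_c$ of the $g_i$ are linearly independent. The $cp$ linear equations $l_i(E_a(v))=0$ have $q$ linearly independent solutions $v_1,\dots,v_q$, and the $l_i$ vanish on the resulting space $W'$. Choose $T_1,\dots,T_c$ over $\KK$ such that $l_i(\sum y_kT_k)=y_i$ for all $i$. They form a transversal, for which $F$ consists of the point $(-g_1(0),\dots,-g_c(0))$.

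Assume (b). The closure of $Y$ in $\mathbb{P}^{mn}$ has dimension $mn-c$, and it meets the hyperplane at infinity in dimension $mn-c-1$. Let $T\subseteq V$ be a general vector subspace of dimension $c$. The closures of $T$ and $Y$ meet, and they do not meet at infinity. Hence $T\cap Y$ is finite and nonempty. Let $T_1,\dots,T_c$ be a basis of $T$, and expand
\begin{equation}\label{expand}
g_i\Big(\sum_{k=1}^c y_kT_k+\sum_{a=1}^p\sum_{b=1}^q z_{ab}E_a(v_b)\Big),\qquad i=1,\dots,c,
\end{equation}
as polynomials in the $pq+c$ variables $y_k,z_{ab}$. Altogether they have at most $c\binom{pq+c+\delta}{\delta}\leq n-q$ coefficients. The coefficient of a monomial is a polynomial in $v_1,\dots,v_q$. It is homogeneous in each $v_b$, of degree equal to the degree of the monomial in $z_{1b},\dots,z_{pb}$.

Suppose that $v_1,\dots,v_{b-1}$ have been chosen. Consider the monomials which involve some $z_{ab}$, but no $z_{a'b'}$ with $b'>b$. Their coefficients are now at most $n-q$ forms of positive degree in $v_b$, some of which may be zero. Their common zero set in $\KK^n$ has dimension at least $q>b-1$. We choose $v_b$ in this set and outside the span of $v_1,\dots,v_{b-1}$. After $q$ steps the polynomials~\eqref{expand} no longer involve the $z_{ab}$. In other words,
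\[
g_i(Q+P)=g_i(Q)\qquad\text{for all } Q\in T,\ P\in W'.
\]
In particular the $g_i$ are constant on $W'$. Moreover, for $Q\in T$, the set $Q+W'$ meets $Y$ only if $Q$ belongs to the finite set $T\cap Y$. Finally, the finite nonempty set $T\cap Y$ is invariant under translation by the vector space $T\cap W'$, so $T\cap W'=0$. Thus $T_1,\dots,T_c$ is a transversal.
\end{proof}

The second lemma gives the lower bound. Let $W_0\subseteq W$ be the space of matrices which vanish outside the upper left $t\times t$ block. Then $W_0\setminus X\cong\GL_t$.

\begin{lemma}\label{lower}
Let $Y$ be the zero set of $c$ polynomials, with $W_0\subseteq Y$ and $mn-c>t^2$. If $X\cap Y$ is the set of common zeros in $Y$ of $r$ polynomials, then $r\geq mn-c-t^2+1$.
\end{lemma}

\begin{proof}
We first show that the restriction
\begin{equation}\label{restriction}
H^{t^2}_c(V\setminus X)\longrightarrow H^{t^2}_c(W_0\setminus X)
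\end{equation}
is surjective. Let $Z_w=\{P\in V\setminus X\mid w(P)\leq w\}$. By Lemma~\ref{leading},
\[
W_0\setminus X=Z_{t^2}\subseteq Z_{t^2+1}\subseteq\dots\subseteq Z_{mn}=V\setminus X
\]
is a chain of closed subsets of $V\setminus X$. The difference $Z_w\setminus Z_{w-1}$ is the disjoint union of the sets
\[
C_{I,J}=\{P\mid I(P)=I,\ J(P)=J\},
\]
where $[I|J]$ has weight $w$ and size $s\geq t$. Each $C_{I,J}$ is open in $Z_w\setminus Z_{w-1}$, since it is the locus where $[I|J]$ does not vanish.

The matrices in $C_{I,J}$ are exactly the products $LGR$ of the following form. The matrix $G\in\GL_s$ has rows indexed by $I$ and columns indexed by $J$. The $m\times s$ matrix $L$ has columns indexed by $I$, its rows indexed by $I$ form the identity matrix, and $L_{ii'}=0$ for $i>i'$. The transpose of $R$ satisfies the same conditions with respect to $J$. The factors are regular functions of $P\in C_{I,J}$: the matrix $G$ is the submatrix on $I\times J$, while $LG$ consists of the columns of $P$ indexed by $J$, and $GR$ of the rows indexed by $I$. By~\eqref{excess}, $L$ and $R$ have $e=e(I,J)$ free entries in total. Hence $C_{I,J}\cong\GL_s\times\Aff^{e}$.

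If $w>t^2$, then $s>t$ or $e>0$, so $s^2+2e\geq t^2+2$. By Proposition~\ref{etale}(3) we get $H^{t^2+1}_c(Z_w\setminus Z_{w-1})=0$. By Proposition~\ref{etale}(1) every restriction $H^{t^2}_c(Z_w)\to H^{t^2}_c(Z_{w-1})$ is surjective, and so is~\eqref{restriction}.

The target of~\eqref{restriction} is nonzero, and the map factors through $H^{t^2}_c(Y\setminus X)$ because $W_0\subseteq Y$. Therefore $H^{t^2}_c(Y\setminus X)\neq 0$. Now $Y\setminus X$ is closed in $V\setminus(X\cap Y)$, with complement $V\setminus Y$. This gives an exact sequence
\[
H^{t^2}_c\big(V\setminus(X\cap Y)\big)\longrightarrow H^{t^2}_c(Y\setminus X)\longrightarrow H^{t^2+1}_c(V\setminus Y).
\]
The last group vanishes by Proposition~\ref{etale}(2), as $t^2+1\leq mn-c$. So the first one does not. Since $X\cap Y$ is the zero set of $r+c$ polynomials, Proposition~\ref{etale}(2) yields $t^2>mn-r-c$.
\end{proof}

Our main result combines the two bounds.

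\begin{theorem}\label{main}
Let $g_1,\dots,g_c\in S$ be independent polynomials of degree at most $\delta$. Let $q=t+c-1$ and $p=\min\{m,q\}$. Assume that either $\delta=1$ and $n\geq q+cp$, or $\KK$ is algebraically closed and $n\geq q+c\binom{pq+c+\delta}{\delta}$. If $M$ is an $m\times n$ matrix over a commutative $\KK$-algebra and $g_1,\dots,g_c$ are relations of $M$, then
\[
\ara I_t(M)\leq mn-c-t^2+1.
\]
Equality holds if the $g_i$ have no constant term and $M$ is the image of $x$ over $S/(g_1,\dots,g_c)$.
\end{theorem}

\begin{proof}
Let $Y$ be the zero set of the $g_i$. By Lemma~\ref{exists} we may assume that $Y$ has a transversal and that the $g_i$ are constant on $W$. The inequality follows from Theorem~\ref{shift} and Remark~\ref{transfer}. If the $g_i$ have no constant term, then $W_0\subseteq W\subseteq Y$. Moreover $n\geq q+c$, so
\[
mn-c\geq t(t+2c-1)-c>t^2.
\]
The opposite inequality now follows from Lemma~\ref{lower}.
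\end{proof}

For linear forms we obtain the formula of Bruns and Schw\"anzl, with $mn$ replaced by the number of independent entries.

\begin{corollary}
Let $M$ be an $m\times n$ matrix of linear forms in a polynomial ring $A$ over $\KK$. Assume that its entries span a vector space of dimension $d=mn-c$, and that $n\geq(c+1)(t+c-1)$. Then $\ara I_t(M)=d-t^2+1$.
\end{corollary}

\begin{proof}
The subalgebra of $A$ generated by the entries is the quotient of $S$ by $c$ independent linear forms. It is a retract of $A$, so $I_t(M)$ has the same arithmetic rank in both rings. Since $p\leq q$, Theorem~\ref{main} applies.
\end{proof}

In order to save just one equation, it is enough to use one relation. The next statement therefore places no restriction on the span of the entries, other than that its dimension is less than $mn$. For $m=2$, part (3) answers \cite[Question~1]{bcmm}. The size $2\times 2$ has to be excluded, since there $mn-t^2=0$.

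\begin{corollary}\label{linear}
Let $M$ be an $m\times n$ matrix over a commutative $\KK$-algebra, whose entries are linearly dependent over $\KK$. Then $\ara I_t(M)\leq mn-t^2$ in each of the following cases:
\begin{enumerate}
\item some nonzero linear form of rank at most $m+n-2t$ is a relation of $M$, for instance if $n>t$ and $M$ has a zero entry;
\item $n\geq 2t$;
\item $t=2$ and $n\geq 3$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $g$ be a linear form of rank $\rho\geq 1$ which is a relation of $M$. After row and column operations we may assume that
\[
g=\sum_{k=1}^{\rho}x_{m+1-k,\,n-\rho+k}.
\]
If $\rho\leq m+n-2t$, then the two indices of each variable in $g$ add up to more than $2t$, so $g$ vanishes on $W_0$. Take $c=1$, so that $W=W_0$. Any matrix over $\KK$ on which $g$ does not vanish is a transversal for the zero set of $g$, with $F=\{0\}$. Theorem~\ref{shift} and Remark~\ref{transfer} give (1). Since $\rho\leq m$, we also obtain (2).

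To prove (3), we are left with $n=3$ and $\rho=m\in\{2,3\}$. We may assume that $g=x_{11}+\dots+x_{mm}$. Let $P$ be a zero of $g$.

Let $m=2$ and write $P=(N|v)$, where $N$ is a square matrix of trace zero. This case is known~\cite{v}, and one may use the equations $\det N$ and $\det(v|Nv)$. They vanish if $\rank P\leq 1$. If they vanish, then $N$ is nilpotent and $Nv=0$. Hence either $N=0$, or $v$ lies in the image of $N$, which equals its kernel. In both cases $\rank P\leq 1$.

Let $m=3$. We use five equations: the sum of the principal $2$-minors of $P$, the determinant of $P$, and $\det(e_i|Pe_i|P^2e_i)$ for the standard basis vectors $e_1,e_2,e_3$. They vanish if $\rank P\leq 1$. If the first two vanish, then $P$ is nilpotent. If in addition $\rank P=2$, then $P^2e_i\neq 0$ for some $i$. The vectors $e_i,Pe_i,P^2e_i$ are then linearly independent, so one of the last three equations does not vanish.
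\end{proof}

For matrices of monomials the size condition can be made independent of the degrees.

\begin{corollary}
Let $M$ be an $m\times n$ matrix whose entries are monomials in a polynomial ring over $\KK$ of dimension less than $mn$. If $m\geq 2t-1$ and $n\geq t\binom{2t}{t}$, then $\ara I_t(M)\leq mn-t^2$.
\end{corollary}

\begin{proof}
The exponent vectors of the entries are linearly dependent. So $M$ has a relation $g=u-u'$, where $u\neq u'$ are monomials in $S$ with disjoint supports. We regard the supports as sets of positions, and we call the intersection of $t$ rows and $t$ columns a block. We claim that some block is disjoint from one support and does not contain the other.

Suppose that one of the supports, say that of $u$, lies in a block. As $n\geq 3t$, there are two disjoint blocks which avoid it. If $u'\neq 1$, one of them does not contain the support of $u'$. If $u'=1$, then both avoid the support of $u'$, and neither contains the nonempty support of $u$.

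Suppose that neither support lies in a block. Color each position according to whether it belongs to the support of $u$. Every column has $t$ positions of the same color among its first $2t-1$. There are $2\binom{2t-1}{t}=\binom{2t}{t}$ possibilities for the color and the rows, so some $t$ columns share the same one. They give a block which is either disjoint from the support of $u$, or contained in it and hence disjoint from the support of $u'$. This proves the claim.

Take $c=1$. After permuting rows and columns, and possibly exchanging $u$ and $u'$, the corner avoids the support of $u$, and some variable $x_{ij}$ outside the corner divides $u'$. Let $T_1$ have entry $0$ in the corner and in position $(i,j)$, and entry $1$ elsewhere. Then $g(P+yT_1)=y^{\deg u}$ for all $P\in W$. So $T_1$ is a transversal for the zero set of $g$, and we conclude by Theorem~\ref{shift} and Remark~\ref{transfer}.
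\end{proof}

\end{document}
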